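\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\del}{\partial}
\newcommand{\W}[1]{W_{\geq #1}}
\DeclareMathOperator{\Ua}{U}
\DeclareMathOperator{\Sa}{S}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GKdim}{GKdim}

\title{Higher Differentiators and Multi-Point\\ Orbit Homomorphisms for the Witt Algebra}
\author{Claude}
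\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The primitive ideals that the orbit method attaches to the Witt algebra are pulled back along tensor products of orbit homomorphisms. Pham and Timmins studied the case of one factor and left the general case open. We determine the kernel for any number of factors of equal order. It is a principal two-sided ideal with an explicit generator, and for the one-sided Witt algebra the quotient has a Poincar\'e--Birkhoff--Witt basis. This gives generators for a family of primitive ideals that is cofinal among all non-zero ideals. It also gives a theorem of Amitsur--Levitzki type: the standard polynomial of degree $2\ell+2$ generates the common annihilator of all $\ell$-fold tensor products of tensor density modules.

For factors of arbitrary orders we identify the image up to birational equivalence. We also disprove two conjectures of Pham and Timmins, on the degree zero subring and on primitive ideals of odd order.
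\end{abstract}

\section{Introduction}

Fix a field $\kk$ of characteristic zero. The \emph{Witt algebra} $W=\kk[t,t^{-1}]\del$ consists of the algebraic vector fields on the punctured line, and $\W{-1}=\kk[t]\del$ consists of those that extend over the origin. The fields $e_i=t^{i+1}\del$ satisfy $[e_i,e_j]=(j-i)e_{i+j}$. We write $\w=\OO\del$ for either Lie algebra, with $\OO=\kk[t,t^{-1}]$ or $\kk[t]$.

The ring $\Ua(\w)$ is not Noetherian \cite{SW14}, yet all its proper quotients have finite GK-dimension \cite{IS20}. A large supply of such quotients comes from Pham's orbit method \cite{Pha25}. Let $\W{n}$ be the span of the $e_i$ with $i\ge n$, let $\g_n=\W{0}/\W{n}$, and let $v_i\in\g_n$ be the image of $e_i$. The \emph{orbit homomorphism} of order $n$ is
\[
\Psi_n:\Ua(\w)\to T_n=\OO[\del]\otimes\Ua(\g_n),\qquad
f\del\mapsto f\del+\sum_{i=1}^{n}\frac{f^{(i)}}{i!}\,v_{i-1}.
\]
It accounts for the linear functionals on $\w$ that are supported at one point. A functional supported at $\ell$ points, with orders $\n=(n_1,\dots,n_\ell)$, requires the \emph{multi-point orbit homomorphism}
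\[
\Psi_\n:\Ua(\w)\to T_\n=T_{n_1}\otimes\dots\otimes T_{n_\ell},\qquad
x\mapsto\sum_{a=1}^{\ell}1\otimes\dots\otimes\Psi_{n_a}(x)\otimes\dots\otimes1\quad(x\in\w).
\]
Let $B_\n$ be its image. For $\n=(n,\dots,n)$ we write $\Psi_{n,\ell}$ and $B_{n,\ell}$.

The case $\ell=1$ is well understood for $\W{-1}$. Conley and Martin \cite{CM07} found $\ker\Psi_0$ and $\ker\Psi_1$. Pham and Timmins \cite{PT25} proved that each $\ker\Psi_n$ is generated by one of the quadratic \emph{differentiators} of \cite{BF16}, and Pham \cite{Pha26} went on to study the ideals of the images. The case $\ell>1$ is posed as a problem in \cite{PT25}. It cannot be avoided in a study of general ideals, since $\ker\Psi_\n$ need not contain any quadratic element.

\medskip
Our main result solves this problem for points of equal order. Define a linear map from (Laurent) polynomials in $r$ variables to $\Ua(\w)$ by
\[
\Omega(x_1^{a_1}\cdots x_r^{a_r})=e_{a_1-1}\cdots e_{a_r-1},
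\]
and let $\Delta_r=\prod_{i<j}(x_i-x_j)$. The differentiators are the values of $\Omega$ on monomial multiples of powers of $\Delta_2$. We call its values on multiples of powers of $\Delta_r$ \emph{higher differentiators}.

\begin{theorem}\label{kernel}
Let $n\ge0$ and $\ell\ge1$. Choose an integer $\varepsilon\ge0$ with $\varepsilon\not\equiv2\ell+2\pmod{n+2}$. Then $\ker\Psi_{n,\ell}$ is the principal two-sided ideal of $\Ua(\w)$ generated by
\[
\Omega\big(\Delta_{\ell+1}^{2n+2}\,(x_1\cdots x_{\ell+1})^{\varepsilon}\big).
\]
As a left or right ideal it is generated by the elements $\Omega(\Delta_{\ell+1}^{2n+2}f)$, with $f$ symmetric, and it is not finitely generated on either side.
\end{theorem}

One of $\varepsilon=0$ and $\varepsilon=1$ is always allowed. The quotients have a simple normal form.

\begin{theorem}\label{basis}
Let $\w=\W{-1}$ and $N=\ell(n+1)$. The monomials $e_{i_1}\cdots e_{i_s}$ with $i_1\le\dots\le i_s$, in which at most $\ell$ of the indices are $\ge N-1$, map to a basis of $B_{n,\ell}$. The ring $\Sa(\w)/\gr\ker\Psi_{n,\ell}$ is a domain, and $\GKdim B_{n,\ell}=\ell(n+2)$.
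\end{theorem}

These kernels control the whole ideal lattice. Petukhov \cite{Pet26} recently proved that every non-zero ideal of $\Ua(W)$ contains all values on $W$ of some standard polynomial
\[
\st_d(y_1,\dots,y_d)=\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,y_{\sigma(1)}\cdots y_{\sigma(d)}.
\]
His proof uses \emph{discriminant ideals} $J^\star(r,q)$, which are defined by generators. Theorem \ref{kernel} identifies them: $J^\star(r,q)=\ker\Psi_{q-1,r-1}$ for $r\ge2$ and $q\ge1$. In particular they are completely prime and principal. The case $q=2$ is an analogue of the Amitsur--Levitzki theorem in which the standard polynomial accounts for \emph{every} relation. Let $\mathcal F_\lambda$ be the tensor density module $\OO$, with $f\del\cdot g=fg'+\lambda f'g$.

\begin{corollary}\label{AL}
For every $\ell\ge1$, the values of $\st_{2\ell+2}$ on $W$ generate the ideal
\[
\bigcap_{\lambda_1,\dots,\lambda_\ell\in\kk}\Ann_{\Ua(W)}(\mathcal F_{\lambda_1}\otimes\dots\otimes\mathcal F_{\lambda_\ell}).
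\]
\end{corollary}

A \emph{one-point local function} of order $n$ is a functional $f\del\mapsto\sum_{i=0}^n\alpha_if^{(i)}(x)$ with $\alpha_n\ne0$. To each finite sum $\chi$ of these, \cite{Pha25} attaches a primitive ideal $Q_\chi$. Whenever $Q_\chi$ is mentioned we assume, as is done there, that $\kk$ is uncountable and algebraically closed.

\begin{corollary}\label{primitive}
Let $n\ge2$ be even, and let $\chi$ be a sum of $\ell$ one-point local functions of order $n$ based at distinct points. Then $Q_\chi$ is the principal ideal of Theorem \ref{kernel}. Every non-zero ideal of $\Ua(W)$ contains one of these primitive ideals.
\end{corollary}

For unequal orders we do not determine the kernel. We do determine the image birationally, for all $\n$. Let $\Gamma$ be the group of permutations $\sigma$ with $n_{\sigma(a)}=n_a$ for all $a$. It acts on $T_\n$ by permuting the factors.

\begin{theorem}\label{image}
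For every $\n$, the algebra $B_\n$ has the same division ring of fractions as the invariant ring $T_\n^\Gamma$.
\end{theorem}

Finally, we disprove two conjectures from \cite{PT25}. The first states that the degree zero subring of $\Ua(\W{-1})$, for the grading $\deg e_i=i$, is Noetherian. The second states that, for a one-point local function $\chi$ of odd order, $Q_\chi$ is generated by two elements of orders $2$ and $3$ in the PBW filtration.

\begin{theorem}\label{zero}
The ring $\Ua(\w)_0$ is neither left nor right Noetherian.
\end{theorem}

\begin{theorem}\label{odd}
Let $\chi$ be a one-point local function on $\W{-1}$ of order $2s+1$, with $s\ge2$. Every generating set of the ideal $Q_\chi$ contains an element of order at least $s$.
\end{theorem}

\medskip
The proof of Theorem \ref{kernel} follows the strategy of Conley and Goode \cite{CG25} that is used in \cite{PT25}: find monomials that span modulo the proposed generators, then show that their images are independent. For $\ell=1$ the spanning step rests on the $\mathfrak{sl}_2$-decomposition of $\Sa^2(\W{-1})$. We instead obtain the two steps from the positivity of the two scalar products that occur in the theory of Jack polynomials \cite[Chapter VI, \S10]{Mac95}. No facts about Jack polynomials are needed. To pass to a single generator we use the Kac determinant formula. For $n=0$, the commutative statement behind Theorem \ref{basis} is the classical primeness of ideals of Hankel minors; see \cite{GP82}.

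Section \ref{prelim} contains notation and shows that the higher differentiators lie in the kernel. Section \ref{sec:image} treats images and proves Theorems \ref{image} and \ref{zero}. Section \ref{sec:kernel} proves Theorems \ref{kernel} and \ref{basis} and their corollaries, and ends with the proof of Theorem \ref{odd}.

\section{Preliminaries}\label{prelim}

\subsection{Filtered rings}

The \emph{order} of an element of $\Ua(\w)$ refers to the PBW filtration, and its \emph{degree} to the grading $\deg e_i=i$. We filter $T_\n$ by giving order $0$ to $\OO$ and order $1$ to $\del$ and the $v_i$. In the $a$th tensor factor, write $t_a$ for $t$, write $y_{a,0}$ for $\del$, and write $y_{a,i}$ for $v_{i-1}$ when $1\le i\le n_a$. We use the same letters for their symbols. Then $\gr T_\n$ is the polynomial ring in the $y_{a,i}$ over $\OO^{\otimes\ell}$. The associated graded map of $\Psi_\n$ is
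\begin{equation}\label{Phi}
\Phi_\n:\Sa(\w)\to\gr T_\n,\qquad f\del\mapsto\sum_{a=1}^\ell\sum_{i=0}^{n_a}\frac{f^{(i)}(t_a)}{i!}\,y_{a,i}.
\end{equation}
The algebra $T_\n$ is a domain of finite GK-dimension, so all its subalgebras are Ore domains \cite[Corollary 8.1.21]{MR01}.

\subsection{The higher differentiators}

Identify $\w^{\otimes r}$ with $\OO_r=\OO^{\otimes r}$, the ring of (Laurent) polynomials in $x_1,\dots,x_r$. Let $\Lambda_r$ be its subring of symmetric elements, and let $\Lambda_r^+\subseteq\Lambda_r$ consist of the symmetric polynomials. The adjoint action of $\w$ on $\OO_r$ is
\begin{equation}\label{action}
e_k\cdot F=\sum_{i=1}^r\Big(x_i^{k+1}\frac{\del F}{\del x_i}-(k+1)x_i^kF\Big).
\end{equation}
The map $\Omega$ is multiplication $\w^{\otimes r}\to\Ua(\w)$, so it is $\w$-equivariant. Let $\bar\Omega:\OO_r\to\Sa^r(\w)$ be the corresponding commutative product. It restricts to an isomorphism $\Lambda_r\cong\Sa^r(\w)$.

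For a multi-index $\alpha$, let $F^{(\alpha)}$ be the corresponding partial derivative of $F$.

\begin{lemma}\label{expansion}
There are $c_\alpha\in\kk[\del]\otimes\Ua(\g_n)$ such that, for all $F\in\OO_r$,
\[
\Psi_n\Omega(F)=\sum_\alpha F^{(\alpha)}(t,\dots,t)\,c_\alpha .
\]
The sum runs over $|\alpha|\le rn$ if $n\ge1$, and over $|\alpha|\le r-1$ if $n=0$. In particular $\Psi_n\Omega$ kills $(x_1-x_2)^{2n+2}\OO_2$.
\end{lemma}
\begin{proof}
Expand $\Psi_n(f_1\del)\cdots\Psi_n(f_r\del)$ and move all functions to the left. A term $f_j^{(i)}v_{i-1}$ contributes $i\le n$ derivatives. A term $f_j\del$ contributes at most one, by differentiating a later coefficient, and contributes none if $j=r$.
\end{proof}

Expanding a product of $r$ sums gives $\Psi_\n\Omega=\sum_c\theta_c$. Here $c$ runs over the maps $\{1,\dots,r\}\to\{1,\dots,\ell\}$, and
\[
\theta_c\big(f_1(x_1)\cdots f_r(x_r)\big)=\bigotimes_{a=1}^\ell\ \prod_{i\in c^{-1}(a)}\Psi_{n_a}(f_i\del),
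\]
with each product taken in increasing order of $i$.

\begin{lemma}\label{colour}
If $i<j$ are consecutive elements of $c^{-1}(a)$ and $(x_i-x_j)^{2n_a+2}$ divides $F$, then $\theta_c(F)=0$. Consequently
\[
\Omega(\Delta_{\ell+1}^{2n+2}\OO_{\ell+1})\subseteq\ker\Psi_{n,\ell}.
\]
\end{lemma}
\begin{proof}
Write $F$ as a sum of terms $(x_i-x_j)^{2n_a+2}h(x_i,x_j)$ times monomials in the other variables. The factors indexed by $i$ and $j$ are adjacent in the $a$th product, so $\theta_c$ kills each term by Lemma \ref{expansion}. If $r=\ell+1$, then every $c$ has a fibre with at least two elements.
\end{proof}

We will use one elementary formula twice. For complex $x_i$ with $|x_i|=1$, the conjugate of $x_i-x_j$ is $-(x_i-x_j)/x_ix_j$. Hence, on the unit torus,
\begin{equation}\label{torus}
\Delta_r^{2m}=\pm(x_1\cdots x_r)^{m(r-1)}\,|\Delta_r|^{2m},
\end{equation}
with a sign that depends only on $r$ and $m$.

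\section{The image of a multi-point orbit homomorphism}\label{sec:image}

\subsection{Images of higher differentiators}

For $r=2$ the next statement is a calculation from \cite[Section 3]{PT25}.

\begin{proposition}\label{w}
Let $r\ge2$, $m\ge1$ and $N=m(r-1)$. There is a non-zero $w\in T_N$ such that
\[
\Psi_N\Omega(\Delta_r^{2m}f)=f(t,\dots,t)\,w\qquad\text{for all }f\in\OO_r.
\]
\end{proposition}
\begin{proof}
The polynomial $\Delta_r^{2m}$ is homogeneous of degree $rN$ in the differences $x_i-x_j$. So at $(t,\dots,t)$ the derivative $(\Delta_r^{2m}f)^{(\alpha)}$ vanishes if $|\alpha|<rN$, and equals $f(t,\dots,t)(\Delta_r^{2m})^{(\alpha)}$ if $|\alpha|=rN$. Lemma \ref{expansion} gives the formula, with $w=\Psi_N\Omega(\Delta_r^{2m})$.

By \eqref{Phi}, the map $\Phi_N\bar\Omega$ differentiates at most $N$ times in each variable. Hence the order $r$ symbol of $w$ is $\gamma\,v_{N-1}^r$, where $\gamma$ is the coefficient of $(x_1\cdots x_r)^N$ in $\Delta_r^{2m}$. By \eqref{torus}, the integer $\gamma$ is $\pm$ the mean of $|\Delta_r|^{2m}$ over the torus. So $\gamma\ne0$.
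\end{proof}

\subsection{Birationality}

The polynomial $G$ in the following proof is modelled on a construction of Feigin, Kanel-Belov and Khoroshkin \cite[Section 4]{FKK26}.

\begin{proof}[Proof of Theorem \ref{image}]
Clearly $B_\n\subseteq T_\n^\Gamma$. Let $D$ be the division ring of fractions of $B_\n$, inside that of $T_\n$, and let $E=\kk(t_1,\dots,t_\ell)$. We must show that $T_\n^\Gamma\subseteq D$.

\emph{Step 1: $E^\Gamma\subseteq D$.} Take $\ell$ blocks of variables. Block $a$ consists of two variables $x_a,x_a'$ if $n_a\ge1$, and of one variable $x_a$ if $n_a=0$. List the variables block by block, choose $M>\max_an_a$, and set
\[
G=G_1\prod_{a:\,n_a\ge1}(x_a-x_a')^{2n_a}.
\]
Here $G_1$ is the product of $(x-x')^{2M}$ over all pairs $\{x,x'\}$ of variables from different blocks.

Let $h\in\kk[x_1,\dots,x_\ell]^\Gamma$, and suppose that $\theta_c(Gh)\ne0$. By Lemma \ref{colour}, no fibre of $c$ meets two blocks. There are $\ell$ blocks and $\ell$ fibres, so $c$ sends block $a$ to $\sigma(a)$ for some permutation $\sigma$. If $n_a>n_{\sigma(a)}$, then $2n_a\ge2n_{\sigma(a)}+2$ and Lemma \ref{colour} gives $\theta_c(Gh)=0$. So $n_a\le n_{\sigma(a)}$ for all $a$, and therefore $\sigma\in\Gamma$.

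For $n\ge1$, let $w_n\in T_n$ be the element given by Proposition \ref{w} with $r=2$ and $m=n$. Put $w_0=\del$, so that $\Psi_0\Omega(f)=f(t)w_0$ for $f\in\OO_1$. Let $G_0\in E$ be obtained from $G_1$ by setting $x_a=x_a'=t_a$. It is non-zero and $\Gamma$-invariant. Summing over $\sigma\in\Gamma$ gives
\[
\Psi_\n\Omega(Gh)=|\Gamma|\;h(t_1,\dots,t_\ell)\,G_0\cdot(w_{n_1}\otimes\dots\otimes w_{n_\ell}).
\]
Dividing on the right by the element obtained for $h=1$ shows that $h(t_1,\dots,t_\ell)\in D$. These polynomials generate the field $E^\Gamma$.

\emph{Step 2.} Let $R$ be the localisation of $T_\n$ at the non-zero polynomials in $t_1,\dots,t_\ell$. It is generated by $E$ and the $y_{a,i}$. Let $R'\subseteq R^\Gamma\cap D$ be the subring generated by $E^\Gamma$ and $B_\n$.

For $x\in\w$ we have $[\Psi_\n(x),E]\subseteq E$. Hence the left $E$-span $ER'$ is stable under left multiplication by $E$ and by $\Psi_\n(x)$. By Hermite interpolation at the distinct points $t_1,\dots,t_\ell\in E$, each $y_{a,i}$ lies in the left $E$-span of $\Psi_\n(\w)$. So $ER'$ is a left ideal of $R$ containing $1$, and $ER'=R$.

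Now write an element of $T_\n^\Gamma$ as $\sum_i\phi_ir_i$, with $\phi_i\in E$ and $r_i\in R'$. Averaging over $\Gamma$, we may take $\phi_i\in E^\Gamma$. The element therefore lies in $R'\subseteq D$.
\end{proof}

\subsection{The subring $\Ua(\w)_0$ is not Noetherian}

The degree zero subrings of the one-point images of $\Ua(\W{-1})$ are Noetherian \cite[Theorem 1.3]{PT25}. This property does not lift to the enveloping algebra.

\begin{proof}[Proof of Theorem \ref{zero}]
Put $U=\Ua(\w)$ and $U'=\Ua(\W{1})$. By \cite{SW14}, $U'$ is not left Noetherian. An $\mathbb N$-graded ring with the ascending chain condition on graded left ideals is left Noetherian. So $U'$ has a chain $I_1\subsetneq I_2\subsetneq\cdots$ of graded left ideals.

Each $(UI_j)_0$ is a left ideal of $U_0$. By the PBW theorem, $U$ is a free right $U'$-module on a basis that contains all powers of $e_{-1}$. Hence, if $u\in I_{j+1}\setminus I_j$ is homogeneous of degree $d$, then
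\[
e_{-1}^du\in(UI_{j+1})_0\setminus(UI_j)_0 .
\]
So $U_0$ is not left Noetherian. The antipode is an anti-automorphism of $U_0$, so $U_0$ is not right Noetherian either.
\end{proof}

\section{The kernel for equal orders is principal}\label{sec:kernel}

Until Subsection \ref{sub:prim} we fix $n\ge0$ and $\ell\ge1$, and put
\[
m=n+1,\qquad r=\ell+1,\qquad N=m\ell,\qquad\Delta=\Delta_r,\qquad\xi=x_1\cdots x_r.
\]
Let $K=\ker\Psi_{n,\ell}$, let $\Phi=\gr\Psi_{n,\ell}$, and let $I$ be the ideal of $\Sa(\w)$ generated by $\bar\Omega(\Delta^{2m}\Lambda_r)$. Lemma \ref{colour} gives $I\subseteq\gr K\subseteq\ker\Phi$. We first prove that these inclusions are equalities.

Call the basis element $t^j\del$ \emph{large} if $j\ge N$. Call a monomial in $\Sa(\W{-1})$ \emph{admissible} if it has at most $\ell$ large factors. These are the monomials of Theorem \ref{basis}.

\subsection{Spanning}

\begin{proposition}\label{span}
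For $\w=\W{-1}$, the admissible monomials span $\Sa(\w)/I$.
\end{proposition}
\begin{proof}
For $F\in\Lambda_r^+$, let $\pi(F)\in\Lambda_r^+$ be obtained from $\xi^{-N}F$ by deleting all monomials that have a negative exponent. Since $\Delta^{2m}$ has degree $rN$, the map $g\mapsto\pi(\Delta^{2m}g)$ is a degree-preserving endomorphism of $\Lambda_r^+$. It is defined over $\mathbb Q$.

Let $g$ be an element of its kernel with rational coefficients. Then no monomial of $g$ occurs in $\xi^{-N}\Delta^{2m}g$. Integrating over the unit torus and using \eqref{torus}, we get
\[
0=\int\xi^{-N}\Delta^{2m}g\,\bar g=\pm\int|\Delta|^{2m}|g|^2 .
\]
So $g=0$. The graded pieces of $\Lambda_r^+$ are finite-dimensional, so the endomorphism is bijective over $\mathbb Q$, and hence over $\kk$.

Now write a product of $r$ large elements as $\bar\Omega(F)$ with $F\in\Lambda_r^+$. Choose $g$ with $\pi(F-\Delta^{2m}g)=0$. Every monomial of $F-\Delta^{2m}g$ has an exponent smaller than $N$. So, modulo $I$, the product is a combination of monomials with at most $r-1=\ell$ large factors. Induction on the number of large factors completes the proof.
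\end{proof}

\subsection{Injectivity}

Define symmetric polynomials $g_j(t_1,\dots,t_\ell)$ by
\[
\sum_{j\ge0}g_ju^j=\prod_{a=1}^\ell(1-t_au)^{-m}.
\]
For a partition $\mu$, put $g_\mu=\prod_ig_{\mu_i}$. The following fact is known from \cite[Chapter VI]{Mac95}, and we include the short proof.

\begin{lemma}\label{g}
The $g_\mu$, where $\mu$ has at most $\ell$ parts, are linearly independent.
\end{lemma}
\begin{proof}
We may work over $\mathbb Q$. Let $M_\mu$ and $p_\nu$ denote the monomial symmetric polynomials and the products of power sums. Take further variables $u_1,\dots,u_\ell$. Then
\[
\sum_{\mu}g_\mu(t)M_\mu(u)=\prod_{a,b}(1-t_au_b)^{-m}
=\exp\Big(m\sum_{k\ge1}\frac{p_k(t)p_k(u)}k\Big)=\sum_\nu\gamma_\nu\,p_\nu(t)p_\nu(u).
\]
Here $\mu$ has at most $\ell$ parts, $\nu$ is an arbitrary partition, and every $\gamma_\nu$ is positive.

Let $V$ be the space of symmetric polynomials of a fixed degree in $\ell$ variables. The $p_\nu$ of that degree span $V$. So the corresponding component of the right-hand side is a positive definite element of $V\otimes V$, and has rank $\dim V$. The $M_\mu$ of that degree form a basis of $V$. Hence so do the $g_\mu$.
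\end{proof}

\begin{proposition}\label{inj}
The images under $\Phi$ of the admissible monomials are linearly independent.
\end{proposition}
\begin{proof}
Let $P(t)=\prod_a(t-t_a)^m$, a monic polynomial of degree $N$ in $t$. Take indeterminates $z_0,\dots,z_{N-1}$. For $f\in\kk[t]$, write the remainder of $f$ modulo $P$ as $\sum_{j<N}b_jt^j$, and put
\[
\zeta(f)=\sum_{j<N}b_jz_j\in\kk[t_1,\dots,t_\ell][z_0,\dots,z_{N-1}].
\]
Over the field $E=\kk(t_1,\dots,t_\ell)$, the functionals $f\mapsto f^{(i)}(t_a)/i!$ with $i\le n$ form a basis of the dual of $E[t]/(P)$. By \eqref{Phi}, there is therefore an algebra homomorphism $\gr T_\n\to E[z_0,\dots,z_{N-1}]$ that sends $\Phi(f\del)$ to $\zeta(f)$ for every $f$.

For $j<N$ we have $\zeta(t^j)=z_j$. It thus suffices to show that the products
\[
\zeta(t^{j_1})\cdots\zeta(t^{j_s}),\qquad 0\le s\le\ell,\quad j_1\ge\dots\ge j_s\ge N,
\]
are linearly independent over $\kk[z_0,\dots,z_{N-1}]$. A minor that is non-zero at one point is a non-zero polynomial. So it is enough to prove independence over $\kk$ after specialising to $z=(0,\dots,0,1)$.

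At this point $\zeta(t^j)$ is the coefficient of $t^{N-1}$ in the remainder of $t^j$. This equals the coefficient of $t^{-1}$ in the expansion of $t^j/P$ at infinity, which is $g_{j-N+1}$. The products therefore specialise to the $g_\mu$ of Lemma \ref{g}.
\end{proof}

\subsection{Theorem \ref{basis} and one-sided generators}

\begin{proposition}\label{gr}
For both choices of $\w$ we have $I=\gr K=\ker\Phi$. Moreover, $\Omega(\Delta^{2m}\Lambda_r)$ generates $K$ as a left ideal and as a right ideal.
\end{proposition}
\begin{proof}
For $\W{-1}$, Propositions \ref{span} and \ref{inj} give $I=\ker\Phi$.

For $W$, let $\tau$ be the algebra automorphism of $\Sa(W)$ with $\tau(f\del)=tf\del$. It acts on $\Sa^r(W)\cong\Lambda_r$ as multiplication by $\xi$, so $\tau(I)=I$. By \eqref{Phi} we have $\Phi\tau=\tau'\Phi$, where $\tau'$ fixes the $t_a$ and sends $y_{a,i}$ to $t_ay_{a,i}+y_{a,i+1}$, with $y_{a,n+1}=0$. So $\tau$ maps $\ker\Phi$ into itself. If $z\in\ker\Phi$, then $\tau^jz\in\Sa(\W{-1})$ for large $j$. The first case gives $\tau^jz\in I$, and so $z\in I$.

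Finally, let $K'\subseteq K$ be the left or right ideal generated by $\Omega(\Delta^{2m}\Lambda_r)$. Then $\gr K'\supseteq I=\gr K$, so $K'=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
The admissible monomials form a basis of $\Sa(\w)/\gr K$, so their ordered lifts form a basis of $B_{n,\ell}$. The map $\Phi$ embeds $\Sa(\w)/\gr K$ in a polynomial ring.

Give $e_i$ the weight $i+2$, so that the weight of a monomial is its degree plus twice its order. The ideal $K$ is homogeneous for the degree. Hence rewriting a monomial in terms of the basis preserves the degree and does not increase the order, so it does not increase the weight. The number of admissible monomials of weight at most $d$ grows like $d^{N+\ell}$.

The elements $e_{-1},e_0,e_1,e_2$ generate $\Ua(\w)$. A word of length $d$ in them has weight at most $4d$, and $e_i$ is a combination of words of length at most $i+2$. Therefore $\GKdim B_{n,\ell}=N+\ell=\ell(n+2)$.
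\end{proof}

\begin{proposition}\label{notfg}
The ideal $K$ is not finitely generated as a left ideal or as a right ideal.
\end{proposition}
\begin{proof}
Let $w\in T_N$ be as in Proposition \ref{w}. Together with Proposition \ref{gr}, that result gives
\[
\OO w\subseteq\Psi_N(K)\subseteq T_Nw.
\]
Consider the right ideal $J=\del T_N+(v_0-1)T_N+\sum_{i\ge1}v_iT_N$. We have $T_N=\OO\oplus J$. Also $\Psi_N(\w)\subseteq J$, because $f\del+f'v_0=\del f+(v_0-1)f'$.

For $u\in K$, write $\Psi_N(u)=zw$. The element $z$ is unique, as $T_N$ is a domain. The map $u\mapsto z+J$ is a surjection $K\to T_N/J\cong\OO$ that kills $\w K$. So $K/\w K$ is infinite-dimensional, and $K$ is not finitely generated as a left ideal.

The antipode sends $\Omega(F)$ to $(-1)^r\Omega(F)$ when $F$ is symmetric. It therefore preserves $K$, and the statement for right ideals follows.
\end{proof}

\subsection{A single generator}

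For $\varepsilon\in\mathbb Z$, put $f_\varepsilon=\Delta^{2m}\xi^\varepsilon$. Call $\varepsilon$ \emph{non-resonant} if $m+1$ does not divide $2mr+\varepsilon$. Since $2mr\equiv-2r\pmod{m+1}$, this is the congruence condition of Theorem \ref{kernel}.

We use the following consequence of the Kac determinant formula \cite[Theorem 8.1]{KR87}. Let $\beta_+,\beta_-$ be complex numbers with $\beta_+\beta_-=-m$, and put $\beta=\beta_++\beta_-$. The Virasoro Verma module of central charge $1-6\beta^2/m$ and highest weight $h$ is irreducible unless
\begin{equation}\label{kac}
4mh+\beta^2=(a\beta_++b\beta_-)^2
\end{equation}
for some integers $a,b\ge1$.

\begin{lemma}\label{fock}
If $\varepsilon$ is non-resonant, then $\Ua(\W{1})\cdot f_\varepsilon=f_\varepsilon\Lambda_r^+$.
\end{lemma}
\begin{proof}
Put $\alpha=2mr+\varepsilon$, and let $p_j$ be the power sums, with $p_0=r$. For $k\ge1$ we have
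\[
2\sum_{i<j}\frac{x_i^{k+1}-x_j^{k+1}}{x_i-x_j}=\sum_{a=0}^kp_ap_{k-a}-(k+1)p_k.
\]
So \eqref{action} gives $e_k\cdot(f_\varepsilon g)=f_\varepsilon E_k(g)$ for every polynomial $g$ in $p_1,p_2,\dots$, where
\[
E_k=\sum_{j\ge1}j\,p_{j+k}\frac{\del}{\del p_j}+m\sum_{a=1}^{k-1}p_ap_{k-a}+\big(\alpha-(k+1)(m+1)\big)p_k .
\]
Now regard the $p_j$, for $j\ge1$, as free variables. It suffices to show that the $E_k$ generate $\kk[p_1,p_2,\dots]$ from the vector $1$. Their coefficients are integers, so we may assume that $\kk=\mathbb C$.

Put $\gamma=\sqrt{2m}$. Define oscillators by $b_{-j}=\gamma p_j$ and $b_j=\gamma^{-1}j\,\del/\del p_j$ for $j\ge1$, and $b_0=(\alpha-2m-2)/\gamma$. The operators
\[
L_k=\frac12\sum_{j\in\mathbb Z}{:}b_jb_{k-j}{:}+\frac{(m+1)(k+1)}{\gamma}\,b_k
\]
define the usual Fock representation of the Virasoro algebra \cite[Lecture 3]{KR87}, and $L_{-k}=E_k$ for $k\ge1$. The central charge is $1-6(m+1)^2/m$, and $1$ is a highest weight vector of weight $h=\alpha(\alpha-2m-2)/4m$.

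Take $\beta_\pm$ to be the roots of $X^2+(m+1)X-m$, so that $\beta=-(m+1)$. Then \eqref{kac} reads
\[
\alpha-(m+1)=\pm(a\beta_++b\beta_-).
\]
The discriminant $(m+3)^2-8$ is not a square for $m\ge1$, so $\beta_\pm$ are irrational. The equation therefore forces $a=b$, and then $m+1$ divides $\alpha$. This is excluded by hypothesis.

Thus the Verma module is irreducible, and its map to the Fock space is injective. The two spaces have the same graded dimension, so the map is also surjective.
\end{proof}

\begin{proposition}\label{cyclic}
If $\varepsilon\ge0$ is non-resonant, then $f_\varepsilon$ generates the $\w$-module $\Delta^{2m}\Lambda_r$.
\end{proposition}
\begin{proof}
By \eqref{action}, $\Delta^{2m}\Lambda_r$ is a submodule of $\OO_r$. Let $V$ be the submodule generated by $f_\varepsilon$. By Lemma \ref{fock} it contains $\Delta^{2m}\xi^\varepsilon\Lambda_r^+$.

The element $e_{-1}$ acts as the derivation $D=\sum_i\del/\del x_i$, which kills $\Delta$. If $V\supseteq\Delta^{2m}g\Lambda_r^+$, then the Leibniz rule gives $V\supseteq\Delta^{2m}D(g)\Lambda_r^+$. Since $D^{r\varepsilon}(\xi^\varepsilon)$ is a non-zero constant, we get $V\supseteq\Delta^{2m}\Lambda_r^+$. This settles the case $\w=\W{-1}$.

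For $\w=W$ we use the automorphism $e_k\mapsto-e_{-k}$. It acts on $\OO_r$ by
\[
F\mapsto(-1)^r\xi^2F(x_1^{-1},\dots,x_r^{-1}),
\]
and so exchanges $f_\delta$ and $f_{\delta'}$ up to sign, where $\delta'=2-2N-\delta$. We know that $f_\delta\in V$ for all $\delta\ge0$, and $\delta'$ is non-resonant for infinitely many of these. For such $\delta$, apply the automorphism to Lemma \ref{fock} for $\delta'$. This shows that $V$ contains $f_\delta$ times every symmetric polynomial in $x_1^{-1},\dots,x_r^{-1}$. As $\delta\to\infty$, these products exhaust $\Delta^{2m}\Lambda_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
The two-sided ideal generated by $\Omega(f_\varepsilon)$ lies in $K$ and is stable under the adjoint action. By Proposition \ref{cyclic} it contains $\Omega(\Delta^{2m}\Lambda_r)$, so it equals $K$ by Proposition \ref{gr}. The remaining assertions are Propositions \ref{gr} and \ref{notfg}.
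\end{proof}

The condition on $\varepsilon$ is sufficient but not always necessary. For $\ell=1$, $n=2$ and $\w=\W{-1}$, the value $\varepsilon=0$ also works by \cite[Theorem 1.4]{PT25}.

\begin{proof}[Proof of Corollary \ref{AL}]
The ideal $J^\star(r,q)$ of \cite{Pet26} is by definition generated by $\Omega(\Delta_r^{2q}\Lambda_r)$. By \cite[Proposition 1.4]{Pet26}, the values of $\st_{2r}$ on $W$ generate $J^\star(r,2)$. For $r=\ell+1$, this ideal is $\ker\Psi_{1,\ell}$ by Theorem \ref{kernel}.

Now $T_1^{\otimes\ell}$ is a polynomial ring in the $\ell$ copies of $v_0$ over $\OO[\del]^{\otimes\ell}$, and the latter ring acts faithfully on $\OO^{\otimes\ell}$. Specialising the copies of $v_0$ to $\lambda_1,\dots,\lambda_\ell$ gives the action of $\Ua(W)$ on $\mathcal F_{\lambda_1}\otimes\dots\otimes\mathcal F_{\lambda_\ell}$. Since $\kk$ is infinite, the intersection of the annihilators is $\ker\Psi_{1,\ell}$.
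\end{proof}

\subsection{Primitive ideals}\label{sub:prim}

We recall two results. First, let $\chi$ be a sum of one-point local functions of positive orders $\n$, based at distinct points. It determines a functional $\bar\chi$ on the solvable Lie algebra $\g_\n=\bigoplus_a\g_{n_a}$, and $\bar\chi$ is non-zero on the element $v_{n_a-1}$ of the $a$th summand. By \cite[Sections 1 and 6]{Pha25},
\begin{equation}\label{lift}
Q_\chi=\Psi_\n^{-1}\big(\OO[\del]^{\otimes\ell}\otimes Q_{\bar\chi}\big),
\end{equation}
where $Q_{\bar\chi}$ is the primitive ideal of $\Ua(\g_\n)$ attached to $\bar\chi$ by the Dixmier map.

Second, for a finite-dimensional solvable Lie algebra, the Dixmier map is a homeomorphism from the space of coadjoint orbits to the primitive spectrum \cite[Theorem 6.5.12]{Dix96}, \cite{Mat91}. It is compatible with passing to quotient Lie algebras. Hence $Q_{\bar\chi}=0$ exactly when the orbit of $\bar\chi$ is dense, and $Q_{\bar\chi}$ contains none of the elements $v_{n_a-1}$.

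\begin{proof}[Proof of Corollary \ref{primitive}]
On each summand $\g_n$, the matrix of the form $\bar\chi([v_i,v_j])$ vanishes for $i+j\ge n$. Its antidiagonal entries are $(n-1-2i)\bar\chi(v_{n-1})$, and these are non-zero because $n$ is even. So the form is non-degenerate and the orbit of $\bar\chi$ is dense. Thus $Q_{\bar\chi}=0$, and \eqref{lift} gives $Q_\chi=\ker\Psi_{n,\ell}$.

By \cite[Theorem 1.1]{Pet26}, a non-zero ideal of $\Ua(W)$ contains all values of $\st_d$ for some $d$, and hence for all larger $d$. So for some $\ell$ it contains $\ker\Psi_{1,\ell}$, which contains $\ker\Psi_{2,\ell}$.
\end{proof}

For odd orders we need the classical residue invariant of a quadratic differential. Let $n=2s+1$ with $s\ge2$, and put $v=v_{2s}$.

\begin{lemma}\label{residue}
If $F\in\Sa(\g_n)$ has order less than $s$ and is killed by $\ad v_1,\dots,\ad v_{2s}$, then $F\in\kk[v]$.
\end{lemma}
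\begin{proof}
Let $R=\Sa(\g_n)[v^{-1}]$. In the Laurent series ring $R((u))$, put
\[
q=\sum_{j=0}^{2s}v_ju^{-j-2},\qquad y=(q/v)^{1/2}=u^{-s-1}(1+\cdots).
\]
Let $\rho$ be the coefficient of $u^{-1}$ in $y$. For $k\ge1$ the derivation $\ad v_k$ kills $v$, and comparing coefficients gives
\[
(\ad v_k)q\equiv-u^{k+1}q'-2(k+1)u^kq\pmod{u^{-1}R[u]},
\]
where the prime denotes $d/du$. Dividing by $2vy$, we get $(\ad v_k)y\equiv-(u^{k+1}y)'$ modulo $R[[u]]$. A derivative has no residue, so $(\ad v_k)\rho=0$.

The element $\rho$ is the sum of $v_s/2v$ and a polynomial in the $v_j/v$ with $s<j<2s$. Hence $R$ is a polynomial ring over $\kk[v^{\pm1},\rho]$ in the $v_j$ with $j\ne s,2s$. Suppose that $F$ involves one of these variables, and let $j$ be the least index that occurs. The derivation $\ad v_{2s-j}$ kills $v$, $\rho$ and every $v_i$ with $i>j$. It sends $v_j$ to $2(j-s)v\ne0$. So $\del F/\del v_j=0$, a contradiction.

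Thus $F\in\kk[v^{\pm1},\rho]$. By the binomial series, $\rho$ has degree exactly $s$ in $v_{2s-1}$. As $F$ has order less than $s$, it cannot involve $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Put $Q=Q_{\bar\chi}$. Coadjoint orbits have even dimension and $\dim\g_n$ is odd, so $Q\ne0$. The image of $\Psi_n$ contains $T_nv^2$ by \cite[Theorem 1.1]{PT25}, and so contains $Qv^2\ne0$. By \eqref{lift}, it follows that $Q_\chi\ne\ker\Psi_n$.

Suppose that $Q$ has a non-zero element of order less than $s$. The elements of $Q$ of order less than $s$ form a finite-dimensional $\ad\g_n$-module. By Lie's theorem it contains a common eigenvector, which is killed by $[\g_n,\g_n]=\kk\{v_1,\dots,v_{2s}\}$. Symmetrisation $\Sa(\g_n)\to\Ua(\g_n)$ is an isomorphism of filtered $\g_n$-modules, so Lemma \ref{residue} shows that this eigenvector lies in $\kk[v]$. Being an eigenvector of $\ad v_0$, it is a scalar multiple of a power of $v$. This is impossible, because $Q$ is prime, $v$ is normal, and $v\notin Q$.

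Now let $z\in Q_\chi$ have order less than $s$. Then $\Psi_n(z)\in\OO[\del]\otimes Q$ has order less than $s$, so $\Psi_n(z)=0$. Such elements cannot generate $Q_\chi$, since $Q_\chi\ne\ker\Psi_n$.
\end{proof}

Generators of orders $2$ and $3$ therefore do not suffice for any odd order $n\ge9$.

The equality of the orders was used to match the spanning set of Proposition \ref{span} with the independent set of Proposition \ref{inj}. We leave the general case open.

\begin{question}
Is $\ker\Psi_\n$ a principal two-sided ideal for every $\n$?
\end{question}

\end{document}
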